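\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
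\newcommand{\mfp}{\mathfrak{P}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\nor}{\mathrm{nor}}
\newcommand{\BB}{(\mathbb{D}/\Gamma)^\ast}

\title{Hyperelliptic curves of genus six, K3 surfaces, and stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goluboff extended the Artebani--Kond\=o period map for genus six curves to a smooth stack of stable surface-curve pairs, whose smooth curves are exactly the non-hyperelliptic ones. We show that every hyperelliptic curve of genus six also lies on a stable pair. We list these pairs and find the local equations of the moduli stack along them. The stack is not normal there. Four explicit blow-ups lead to a smooth Deligne--Mumford stack which is proper and birational over the whole of $\M_6$ and on which the period map is regular.
\end{abstract}

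\maketitle

\section{Introduction}

Artebani and Kond\=o \cite{AK11} define a birational period map
\[
\varphi:\M_6\dashrightarrow \mathbb{D}/\Gamma
\]
by placing a general curve of genus six in $|-2K|$ on the quintic del Pezzo surface $\Sigma_5$ and taking the $K3$ double cover. The construction does not apply to trigonal curves, plane quintics, bielliptic curves, or curves in the hyperelliptic locus $\mathcal H_6$.

Goluboff \cite{Gol18} approaches the indeterminacy of $\varphi$ through Hacking's stable pairs \cite{Hac04,DH18}. Here a \emph{stable pair} $(X,D)$ is a connected projective surface with $\chi(\OO_X)=1$ and $K_X^2=5$, together with an ample effective divisor $D\sim-2K_X$, such that $(X,(\frac12+\epsilon)D)$ is semi log canonical (slc) for small $\epsilon>0$. Let $\mfp$ be the closure, with its reduced structure, of the pairs $(\Sigma_5,C)$ in the stack of $\Q$-Gorenstein families of stable pairs. It is a proper Deligne--Mumford stack. Let $\mfp_0\subset\mfp$ be the open substack where $X$ has only du Val, index two cyclic quotient, and simple elliptic singularities, and $D$ is an ADE curve in the smooth locus of $X$. The main theorem of \cite{Gol18} has three parts: $\mfp_0$ is smooth; it maps to the Baily--Borel compactification $\BB$; and the locus $\mfp_0^\sm$ of smooth curves maps onto $\M_6\setminus\mathcal H_6$. Hyperelliptic curves are reached there only by stable reduction of singular curves, and no properness over $\M_6$ is asserted.

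Other compactifications have been studied since. Zhao \cite{Zha22} describes the K-moduli spaces of the pairs $(\Sigma_5,cC)$. In the last chamber their smooth curves are those which are neither hyperelliptic nor bielliptic. Alexeev and Engel \cite{AE22}, building on \cite{AEH21}, identify the normalization of the stable pair compactification for the $K3$ covers with a semitoroidal compactification. In genus four, Deopurkar and Han \cite{DH18} prove that the analogous stack of stable pairs is smooth and contains the blow-up of $\M_4$ along the hyperelliptic locus. Our aim is to resolve $\varphi$ over all of $\M_6$. We find that the hyperelliptic curves behave quite differently from those of genus four.

\begin{definition}
Let $\mfp^\sm\subset\mfp$ be the open substack where $D$ is smooth, and $\mfp^\nor\subset\mfp$ the open substack where $X$ is normal. For a square-free binary form $f$ of degree $14$ and a binary quartic $q$, put
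\[
X_{f,q}=\{y^2=f(x_0,x_1)+u\,q(x_0,x_1)\}\subset\PP(1,1,7,10).
\]
The divisor $\{u=0\}$ is the hyperelliptic curve $C_f: y^2=f$. Let $\ZZ_4\subset\mfp^\nor$ be the locus of pairs whose surface is isomorphic to some $X_{f,q}$.
\end{definition}

The notation follows the loci $\ZZ_1,\ZZ_2,\ZZ_3$ of \cite{Gol18}. We will see that $\mfp^\sm\subset\mfp^\nor$. Our main result is as follows.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item The forgetting map $j:\mfp^\sm\to\M_6$ is surjective. The preimage of $\M_6\setminus\mathcal H_6$ is $\mfp_0^\sm$, and it is proper over $\M_6\setminus\mathcal H_6$. The pairs over $C_f$ are exactly the $(X_{f,q},C_f)$ for which $q\ne0$ has a double root and no root of higher multiplicity.

\item The singular locus of $\mfp^\nor$ is the irreducible divisor $\ZZ_4$. Its general transversal singularity is a tacnode, and neither $\mfp$ nor its coarse space is normal. Blowing up the reduced singular locus of $\mfp^\nor$, and then that of the result, gives a smooth stack $\mfp'$.

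\item In $\mfp'$, blow up the locus where $D$ has an $A_{13}$ point with weights $(2,3,\dots,14)$. Then blow up the strict transform of the locus where $D$ has an $A_{12}$ point with weights $(4,6,\dots,26)$. Let $\widetilde\mfp$ be the complement of the strict transform of the divisor of singular curves. Then $\widetilde\mfp$ is a smooth Deligne--Mumford stack, and there is a commutative diagram
\[
\begin{tikzcd}[column sep=small]
& \widetilde\mfp \arrow[dl,"\tilde\jmath"'] \arrow[dr,"\tilde\varphi"] & \\
\M_6 \arrow[rr,dashed,"\varphi"] & & \BB
\end{tikzcd}
\]
in which $\tilde\varphi$ is a morphism and $\tilde\jmath$ is a proper birational morphism. Over $\M_6\setminus\mathcal H_6$ the stack $\widetilde\mfp$ equals $\mfp_0^\sm$.
\end{enumerate}
\end{theorem}

Thus no smooth open substack of $\mfp$ contains a smooth hyperelliptic curve, so some modification of $\mfp$ is necessary. The local equations of $\mfp$ at every point of $\ZZ_4$ are given in \eqref{minors}. It also follows that the normalization in the theorem of Alexeev and Engel cannot be omitted (Remark~\ref{AErem}). We do not describe the pairs with non-normal $X$, so we claim nothing over the boundary of $\overline\M_6$. Nor do we give a moduli functor for the blown-up stack.

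We use a Hurwitz space to parametrize stable pairs. Deopurkar and Han do this with triple covers, while our covers have degree four. The weighted blow-ups in (3) are the usual ones for stable reduction of $A_n$ singularities \cite{Has00,CML13,Fed14}, and Goluboff already proposed applying \cite{CML13} to $\mfp_0$. The surfaces in $\ZZ_4$ have a quotient of a cusp singularity. Smoothings of such singularities are studied in \cite{Pr17,Sim22,QC26}; our computation does not use those results.

Section 2 studies the surfaces $X_{f,q}$ and the deformations of a degree four cover with hyperelliptic source. Section 3 classifies the stable pairs with smooth $D$. Section 4 identifies $\mfp$ along $\ZZ_4$ with a space of covers. Section 5 proves Theorem~\ref{main}. We work over $\C$.

\section{Geometry of hyperelliptic curves}

\subsection{A surface containing the curve}
Write $C=C_f$ and $X=X_{f,q}=\Proj S$, where $S=\C[x_0,x_1,y,u]/(y^2-f-uq)$. Let $v=(0:0:0:1)$ be the vertex, and let $x=(x_0:x_1):X\setminus v\to\PP^1$.

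\begin{lemma}\label{surface}
The pair $(X,C)$ is stable if and only if $q\neq0$ and $q$ has no root of multiplicity at least $3$. In that case $X$ is normal, $C$ is Cartier, and $v$ is neither Gorenstein nor log terminal.
\end{lemma}

\begin{proof}
The vertex is the only point of $X$ with a non-trivial stabilizer, namely $\mu_{10}$. By adjunction $\omega_X=\OO(-5)$. So $C\sim-2K_X$ is Cartier, $K_X^2=25\cdot14/70=5$, and $K_X$ is not Cartier at $v$. Since $f$ is square-free, the singular points other than $v$ are $A_1$ points off $C$.

Near $v$, the surface is the quotient of $\{y^2=q+f\}\subset\mathbb A^3$ by $\mu_{10}$, acting freely off the origin. It is therefore log canonical exactly when $(\mathbb A^2,\frac12\{q+f=0\})$ is log canonical at $0$. This fails if $q=0$. Otherwise the blow-up of the origin has log discrepancy $0$. By inversion of adjunction, the pair is then log canonical exactly when $(\PP^1,\frac12\{q=0\})$ is.
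\end{proof}

\begin{lemma}\label{rigid}
Let $q,q'$ be quartics over $\C$ or over $\C[\varepsilon]/\varepsilon^2$. An isomorphism $X_{f,q}\to X_{f,q'}$ which is the identity on $C$ is given by rescaling $u$. In particular $q$ and $q'$ are proportional.
\end{lemma}

\begin{proof}
Restriction $S_m\to H^0(C,m\,g^1_2)$ is bijective for $m<10$. Taking $m=5$ shows that the isomorphism commutes with the anticanonical map, hence with $x$. It therefore preserves $\OO(1)=x^*\OO_{\PP^1}(1)$ on $X\setminus v$. So it comes from an isomorphism of graded rings which fixes $x_0,x_1,y$ and the ideal $(u)$.
\end{proof}

\subsection{Covers of degree four}\label{covers}
For a degree four cover $\pi:C\to\PP^1$ by a smooth curve of genus six, put
\[
E=\ker(\mathrm{tr}:\pi_*\omega_C\to\omega_{\PP^1}),\qquad F=\ker(\Sym^2E\to\pi_*\omega_C^2).
\]
By Casnati and Ekedahl \cite{CE96}, these are vector bundles of ranks $3$ and $2$ whose formation commutes with base change. Moreover $C\subset\PP(E)$ is, fibre by fibre, the complete intersection of the pencil of conics $F$. Thus
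\begin{equation}\label{CE}
(\Sym E)/(F)=\OO\oplus E\oplus\bigoplus_{n\ge2}\pi_*\omega_C^n .
\end{equation}
We have $\deg E=3$, $H^0(E)=H^0(\omega_C)$ and $H^1(E)=0$.

Now let $C=C_f$. A base point free $g^1_4$ on $C$ is a pencil of quadratic forms in $x_0,x_1$. We choose coordinates so that it is spanned by $s_0=x_0^2$ and $s_1=x_1^2$, and put $s=s_1/s_0$. The odd part of $\bigoplus H^0(m\,g^1_2)$ is free over $\C[s_0,s_1]$ on $x_0,x_1,y,x_0x_1y$, and the first three have trace zero. Hence
\[
E=\OO(2)x_0\oplus\OO(2)x_1\oplus\OO(-1)y,\qquad F=\OO(3)Q_1\oplus\OO(-2)Q_2 .
\]
Here $Q_1=x_1^2-sx_0^2$ and $Q_2=y^2-g$, where $g$ is a quadratic form in $x_0,x_1$ which represents $f$ and has coefficients of degree at most $6$ in $s$.

We write sections of $\OO(k)$ as Laurent polynomials in $s$. Those regular at $\infty$ have degree at most $k$. The symbols $[h]_i$ and $[h]_{\ge i}$ denote a coefficient and a truncation of $h$.

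In a deformation of $\pi$, the section $Q_2$ of $F(2)$ lifts, because $H^1(F(2))=0$. The quotient of $F$ by this lift is $\OO(3)$. So $Q_1$ has lifts $Q_1$ over $s\neq\infty$ and $Q_1'$ over $s\ne0$, which we may choose with
\[
Q_1'=Q_1+\eta Q_2,\qquad \eta=\eta_1s^{-1}+\eta_2s^{-2}+\eta_3s^{-3}+\eta_4s^{-4}.
\]
Trivialize $(\det E)^2(-6)$ and consider the cubic resolvent
\[
P(Z)=\det(Q_1+ZQ_2)=\sum_{k=0}^3c_kZ^k,\qquad P(Z+\eta)=\sum_{k=0}^3c_k'Z^k .
\]
Each $c_k$ is a polynomial in $s$, and $\deg c_k'\le5k-3$. For $\pi$ itself, with a suitable trivialization,
\begin{equation}\label{central}
P=sZ+c_2Z^2+c_3Z^3,\qquad [c_2]_0=f(1,0),\qquad [c_2]_7=-f(0,1).
\end{equation}

Let $H$ be the deformation space of $\pi$ modulo automorphisms of the target. It is smooth of dimension $15$. Automorphisms of the target move the two zeros $0,\infty$ of $c_1$ independently. We may therefore choose the universal family and the trivialization over $H$ so that $[c_1]_{\le2}=s$.

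\begin{proposition}\label{expansion}
There are functions $\xi_0,\xi_1,b_0,b_1$ on $H$ with the following properties, where $\n=(\xi_0^2,\xi_1^2)$.
\begin{enumerate}
\item The functions $\xi_0,\xi_1$ are part of a coordinate system and cut out the hyperelliptic locus. On that locus $b_0$ and $b_1$ equal $f(1,0)$ and $f(0,1)$ up to units.
\item We have $\eta_1\equiv\xi_0^2$ and $\eta_4\equiv\xi_1^2$ modulo $\n^3$, and
\[
\eta_2\equiv b_1\xi_1^4 \pmod{\xi_0^2\n+\n^3},\qquad \eta_3\equiv b_0\xi_0^4\pmod{\xi_1^2\n+\n^3}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For the moment let $\n=(\eta_1,\dots,\eta_4)$. The bounds on $c_2'$ and $c_1'$ show that $\deg c_2\le7$ modulo $\n$, and that $c_1\equiv s-2[c_2\eta]_{\ge3}$ modulo $\n^2$. Therefore
\[
c_0'\equiv c_0+s\eta+G\pmod{\n^3},\qquad G=c_2\eta^2-2\eta\,[c_2\eta]_{\ge3}.
\]
Since $c_0$ is a polynomial and $\deg c_0'\le-3$, we obtain, modulo $\n^3$,
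\[
\eta_2\equiv-[G]_{-1},\quad \eta_3\equiv-[G]_{-2},\quad c_0\equiv-\eta_1-[G]_{\ge0},\quad c_0'\equiv\eta_4s^{-3}+[G]_{\le-3}.
\]
In particular $\eta_2,\eta_3\in\n^2$ and $\n=(\eta_1,\eta_4)$.

Modulo $\eta_1\n+\n^3$ we have $G\equiv\eta_4^2(c_2s^{-8}-2[c_2]_7s^{-1})$, which involves only negative powers of $s$. Modulo $\eta_4\n+\n^3$ we have $G\equiv\eta_1^2(c_2s^{-2}-2s^{-1}[c_2s^{-1}]_{\ge3})$, which involves no power below $s^{-2}$. Thus
\begin{equation}\label{etas}
\begin{aligned}
\eta_2&\equiv[c_2]_7\,\eta_4^2, & c_0&\equiv-\eta_1 &&\pmod{\eta_1\n+\n^3},\\
\eta_3&\equiv-[c_2]_0\,\eta_1^2,\qquad & c_0'&\equiv\eta_4s^{-3} &&\pmod{\eta_4\n+\n^3}.
\end{aligned}
\end{equation}

By \eqref{central}, $P$ has a non-degenerate critical point near $(s,Z)=(0,0)$. Let $n_0\in\OO_H$ be the critical value. The function $P-c_0$ is divisible by $Z$, so its critical value is zero. By Taylor's formula and \eqref{etas}, $n_0\equiv-\eta_1$ modulo $\eta_1\n+\n^3$.

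On the other hand, $Q_1+ZQ_2$ has rank one at this point. Completing the square in $x_1$ writes $P$ as a unit times $\det N$, for a symmetric $2\times2$ matrix $N$. For $\pi$ itself, $N$ is diagonal with entries $-s+O(Z)$ and $Z$. So $N_{11},N_{22}$ are coordinates relative to $H$, and
\[
N_{12}=\xi_0+\lambda N_{11}+\mu N_{22}
\]
with $\xi_0\in\OO_H$ and $\lambda,\mu$ vanishing at the origin. The critical value of $\det N$ is a unit times $\xi_0^2$. It generates the same ideal as $n_0$, since both define the image of the singular scheme of $\{P=0\}$. After rescaling $\xi_0$ we get $\eta_1\equiv\xi_0^2$ modulo $\n^3$.

The same argument at $s=\infty$, using $c_0'$, gives $\xi_1$ with $\eta_4\equiv\xi_1^2$. By Nakayama's lemma $\n=(\xi_0^2,\xi_1^2)$. Part (2) now follows from \eqref{etas}, with $b_0=-[c_2]_0$ and $b_1=[c_2]_7$.

The ideal $(\xi_0)$ is intrinsic: it defines the image of the scheme of rank one conics of the pencil near $s=0$. First order deformations of $\pi$ are the sections of its normal sheaf, which is torsion, so they can be prescribed independently at the branch points. Deform $Q_1$ to $Q_1+\varepsilon x_0y$ near $s=0$, and deform trivially elsewhere. On this tangent vector $d\xi_0\ne0$ and $d\xi_1=0$. By symmetry $d\xi_0$ and $d\xi_1$ are independent. The hyperelliptic covers form a smooth $13$-dimensional family, parametrized by $f$ modulo diagonal matrices, on which $\xi_0=\xi_1=0$. So they form the whole zero locus. The claim about $b_0,b_1$ is \eqref{central}.
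\end{proof}

\subsection{Covers with a linear form on $F$}
Let $\T$ be the space of covers in $H$ together with a non-zero homomorphism $\phi:F\to\OO$, up to scale. Such a homomorphism is determined by $\phi(Q_2)=\phi_0+\phi_1s+\phi_2s^2$. It exists exactly when $\eta\,\phi(Q_2)$ vanishes in $H^1(\OO(-3))$. Hence $\T\subset H\times\PP^2$ is defined by
\[
e_1=\phi_0\eta_1+\phi_1\eta_2+\phi_2\eta_3=0,\qquad e_2=\phi_0\eta_2+\phi_1\eta_3+\phi_2\eta_4=0 .
\]
Let $\T_0$ be the reduced closure of $\T\setminus\{\xi_0=\xi_1=0\}$. To a point $t_0=(\pi,\phi)$ over the origin of $H$ we attach the quartic
\begin{equation}\label{quartic}
q=\phi_0x_0^4+\phi_1x_0^2x_1^2+\phi_2x_1^4 .
\end{equation}

\begin{proposition}\label{equations}
Suppose $q$ has no root of multiplicity at least $3$. Then $t_0\in\T_0$ if and only if $\phi_0\phi_2=0$. In that case there are functions $\rho_0,\rho_1,a_0,a_1$ near $t_0$ such that $\T_0\subset H\times\PP^2$ is defined by
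\begin{equation}\label{minors}
\rank\begin{pmatrix}\rho_0&\xi_1^2&a_0\xi_0^2\\ a_1\xi_1^2&\xi_0^2&\rho_1\end{pmatrix}\le1 .
\end{equation}
The function $\rho_0$ (resp.\ $\rho_1$) vanishes at $t_0$ exactly when $\phi_0$ (resp.\ $\phi_2$) does. If $\rho_0$ (resp.\ $\rho_1$) vanishes at $t_0$, then $a_0$ (resp.\ $a_1$) vanishes there exactly when $f(1,0)=0$ (resp.\ $f(0,1)=0$).

The germ $\T_0$ has pure dimension $15$, and its singular locus is the divisor $\xi_0=\xi_1=0$. It becomes smooth after two blow-ups of the reduced singular locus.
\end{proposition}

\begin{proof}
Modulo $\n^2$ we have $e_1\equiv\phi_0\xi_0^2$ and $e_2\equiv\phi_2\xi_1^2$. If $\phi_0\phi_2\ne0$, Nakayama's lemma gives $\n=0$ on $\T$ near $t_0$, so $t_0\notin\T_0$.

Otherwise $\phi_1\neq0$, by the assumption on $q$, and we set $\phi_1=1$. Since $\n^2=\xi_0^2\n+(\xi_1^4)$, and symmetrically, Proposition~\ref{expansion} gives
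\[
e_1=\rho_0\xi_0^2-a_1\xi_1^4,\qquad e_2=\rho_1\xi_1^2-a_0\xi_0^4 .
\]
Here $\rho_0\equiv\phi_0$ and $\rho_1\equiv\phi_2$ modulo $\n$. Also $a_0\equiv-b_0$ modulo $(\phi_0)+\n$, and $a_1\equiv-b_1$ modulo $(\phi_2)+\n$. Consequently the following functions are part of a coordinate system at $t_0$:
\begin{itemize}
\item $\xi_0$ and $\xi_1$;
\item each $\rho_i$ which vanishes at $t_0$;
\item each $a_i$ such that both $a_i$ and $\rho_i$ vanish at $t_0$.
\end{itemize}

Blow up $(\xi_0,\xi_1)$. By symmetry it suffices to treat the chart $\xi_1=r\xi_0$. There the equations become
\[
\rho_0=a_1r^4\xi_0^2,\qquad \rho_1r^2=a_0\xi_0^2 .
\]
At a solution over $t_0$ the function $\rho_0$ vanishes. It is thus a coordinate, and the first equation eliminates it. We are left with the hypersurface $\rho_1r^2=a_0\xi_0^2$ in a smooth $16$-fold. It has no component in $\xi_0=0$, so it is the strict transform. If $r\ne0$ at our point, then $\rho_1$ vanishes there and the hypersurface is smooth. It is singular along $r=\xi_0=0$.

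Now blow up $(r,\xi_0)$. In the chart $r=r'\xi_0$ we get $\rho_1r'^2=a_0$. If $a_0$ vanishes at $t_0$, it is a coordinate and this is smooth. If not, the derivative $2\rho_1r'$ is non-zero. At the origin of the other chart $\xi_0=\xi'r$ we get $\rho_1=a_0\xi'^2$, which is smooth because $\rho_1$ is then a coordinate. So the second blow-up is smooth of dimension $15$. It follows that $\T$ is smooth of dimension $15$ off $\xi_0=\xi_1=0$, and that the singular locus of the first blow-up is exactly $r=\xi_0=0$.

Let $W$ be the scheme \eqref{minors}. Its equations are $e_1$, $e_2$ and $\rho_0\rho_1-a_0a_1\xi_0^2\xi_1^2$. The last follows from the other two wherever $\xi_0$ or $\xi_1$ is invertible. The subscheme $\xi_0=\xi_1=0$ of $W$ is given by $\rho_0\rho_1=0$, so it is reduced of dimension $14$. Thus $W$ is determinantal of the expected codimension, hence Cohen--Macaulay, and it is generically reduced. Therefore $W=\T_0$. Along $\xi_0=\xi_1=0$ the Jacobian matrix of the three minors has rank at most one, so this is the singular locus.
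\end{proof}

\section{Moduli of stable pairs}

We first state the known results that we use.

\begin{theorem}[{\cite[Sections 1, 3 and 4]{Gol18}}]\label{gol}
The stack $\mfp_0$ is smooth, and $j(\mfp_0^\sm)=\M_6\setminus\mathcal H_6$. A stable pair with $D$ smooth and Cartier lies in $\mfp_0$ if $X$ has only du Val and $\frac1{4d}(1,2d-1)$ singularities, or if $X$ is a cone over an elliptic curve.
\end{theorem}

A stable pair has a double cover $Y=\Spec_X(\OO_X\oplus\omega_X)$ branched along $D$. Write $\iota$ for its involution and $R$ for its ramification divisor. Then $(Y,\epsilon R)$ is a stable pair in the sense of Koll\'ar, Shepherd-Barron and Alexeev.

\begin{theorem}\label{k3}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Section 2]{Laz16}, \cite{AET19}; see \cite[Section 2.5]{AE22})} After a finite base change, a family of $K3$ surfaces with an ample effective divisor over a punctured disc extends uniquely to a family of stable pairs $(\mathcal Y,\epsilon\mathcal R)$. The divisor $\mathcal R$ is Cartier.
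\item \textup{(\cite{AE22,AEH21})} Let $\overline F$ be the closure of the double covers of the pairs $(\Sigma_5,C)$ in the coarse moduli space of such stable pairs. The normalization of $\overline F$ is a semitoroidal compactification of $\mathbb D/\Gamma$. In particular it maps to $\BB$.
\end{enumerate}
\end{theorem}

We also use Sakai's vanishing theorem \cite{Sak84}: if $N$ is an ample $\Q$-Cartier Weil divisor on a normal projective surface, then $H^1(K+N)=H^1(-N)=0$.

\begin{proposition}\label{ade}
Let $(X,D)\in\mfp$. Then $D$ is Cartier, has ADE singularities, and has ample dualizing sheaf. If $D$ has no nodes, then $X$ is normal.
\end{proposition}

\begin{proof}
Take a one-parameter smoothing $(\X,\D)$. By Theorem~\ref{k3}(1), after base change the ideal $\OO(-\D)\oplus\omega_{\X}$ of $\mathcal R$ is invertible. At a point of $\mathcal R$ it has a generator $w$ which is an eigenvector of $\iota$. Invariant elements of the ideal vanish doubly along $\mathcal R$, so $w$ is anti-invariant. Hence $w$ generates $\omega_\X$ and $w^2$ generates $\OO(-\D)$. So $D$ is Cartier, $X$ is Gorenstein along $D$, and $\omega_D=\OO(-K_X)|_D$ is ample.

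A point $p\in D$ is not a log canonical centre of $X$. By \cite[Theorem 4.21]{KSB88}, it is a smooth, du Val, normal crossing or pinch point of $X$.

In the last two cases, adjunction shows that $D$ meets the conductor with multiplicity one at each point of the normalization over $p$. At a pinch point a Cartier divisor meets it with even multiplicity. So $p$ is a normal crossing point, and it is a node of $D$. Since $D$ is ample, it meets the double curve if there is one. This proves the last claim.

In the first two cases $(X,\frac12D)$ is log terminal at $p$, so $Y$ is du Val over $p$. If $X$ is smooth, this says that $D$ is ADE. Otherwise $X=\{\Phi=0\}\subset\mathbb A^3$ with $\Phi$ of order two. As $Y$ has embedding dimension at most three, the equation of $D$ is a coordinate $z_3$. Then $Y=\{\Phi(z_1,z_2,w^2)=0\}$ is a double point, so $D=\{\Phi(z_1,z_2,0)=0\}$ has type $A$.
\end{proof}

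\begin{proposition}\label{classify}
Let $(X,D)$ be a stable pair with $D$ smooth and Cartier. If $D$ is not hyperelliptic, then $(X,D)\in\mfp_0^\sm$. If $D\cong C_f$, then $(X,D)\cong(X_{f,q},C_f)$ for some $q$.
\end{proposition}

\begin{proof}
The surface is smooth along the ample divisor $D$, hence normal. Let $A=\bigoplus H^0(-nK_X)$, and let $u\in A_2$ define $D$. By vanishing, $A/uA$ is the canonical ring of $D$.

\emph{Suppose $D$ is not hyperelliptic.} Then $A$ is generated by $A_1$ and $u$. If $u\in A_1\cdot A_1$, then $X$ is Gorenstein. By \cite{HW81} it is du Val or an elliptic cone, and Theorem~\ref{gol} applies.

Otherwise every quadric containing the canonical curve vanishes on the image $\Sigma\subset\PP^5$ of $X$. This image is a surface, since the cone over $D$ is not log canonical. By the Enriques--Petri theorem \cite{ACGH85}, $\Sigma$ is $\PP^2$, $\F_0$ or $\F_2$, embedded with degree $4$. As $K_X^2=5$, the map $X\dashrightarrow\Sigma$ is birational.

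The only point of indeterminacy is the point where $A_1$ vanishes, and there $u\ne0$. So $u$, viewed as a rational section of $\OO_\Sigma(2)$, has divisor $D-B$, where $B$ is effective and its components are exactly the curves of $\Sigma$ exceptional over $X$. Since $\OO_\Sigma(1)=K_\Sigma+D$, we have $B\sim-2K_\Sigma-D$. Thus $B$ is a line in $\PP^2$, a ruling of $\F_0$, or the negative section of $\F_2$ plus a fibre.

The components of $B$ are independent in the Picard group, so $(X,\frac12D)$ is crepant to $(\Sigma,\frac12(D+B))$. The curve $D+B$ has only $A$ and $D$ singularities. Hence $X$ is log terminal of index at most two. Its singularities are du Val or of type $\frac1{4d}(1,2d-1)$ by \cite{AN06}, and Theorem~\ref{gol} applies.

\emph{Suppose $D=C_f$.} Let $z_i\in A_1$ restrict to $x_0^{5-i}x_1^i$. Then $z_iz_{k+1}-z_{i+1}z_k=\lambda_{ik}u$ for constants $\lambda_{ik}$. The linear syzygies among these minors give $\lambda_{kl}z_i-\lambda_{il}z_k+\lambda_{ik}z_l=0$ for $i<k<l$. So all $\lambda_{ik}$ vanish, and $|-K_X|$ maps $X$ to a rational normal quintic.

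The base locus of $|-K_X|$ misses $D$, so it is finite. We obtain a Weil divisor class $L$ with $5L\sim-K_X$ and $L|_D=g^1_2$. Vanishing gives $H^1(mL)=0$ for all $m$. Therefore
\[
\Big(\bigoplus H^0(X,mL)\Big)\Big/(u)=\C[x_0,x_1,y]/(y^2-f),\qquad \deg u=10 .
\]
Lifting the generators and the relation gives $y^2=f+uq$ with $\deg q=4$.
\end{proof}

The next result lets us pass from smooth to singular curves.

\begin{proposition}\label{move}
Let $(X,D)\in\mfp^\nor$.
\begin{enumerate}
\item There is a smooth $D'\in|D|$ with $(X,D')\in\mfp$. The germs of $\mfp$ at $(X,D)$ and $(X,D')$ are smooth over a common germ.
\item Let $G$ be the product of the $\Q$-Gorenstein deformation spaces of the singular points of $X$ off $D$. Then
\[
\Def(X,D)\to G\times\prod_{p\in\Sing D}\Def(D,p)
\]
is smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Every subcurve $B\subset D$ satisfies $\deg\omega_D|_B\ge\max(1,2p_a(B)-2)$, so $\deg\omega_D^2|_B\ge2p_a(B)$. By \cite[Theorem 1.1]{CFHR99}, $\omega_D^2=\OO_D(D)$ is globally generated. As $H^1(\OO_X)=0$, the system $|D|$ is base point free, and we take $D'$ general in it. Since $H^1(\OO_X(D))=0$, the deformation spaces of both pairs are smooth over the $\Q$-Gorenstein deformation space of $X$. In each of them, $\mfp$ is the preimage of the reduced union of the smoothing components.

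(2) Deformations of $(X,D)$ are the $\iota$-equivariant deformations of the normal surface $Y$. They map smoothly to the equivariant deformations of the singularities of $Y$ provided that $H^2(T_Y)^\iota=0$. This is the invariant part of the usual local-to-global criterion \cite{Wah81}.

Since $\omega_Y$ is generated by an anti-invariant form, $H^2(T_Y)^\iota$ is dual to the space of anti-invariant reflexive $1$-forms. Such forms have at most logarithmic poles on a resolution $\widetilde Y$ \cite[Theorem 1.5]{GKKP11}. The residues vanish, because the exceptional curves are independent in cohomology. So the forms are regular on $\widetilde Y$.

By (1) and Proposition~\ref{classify} there are three cases.
\begin{itemize}
\item If $X$ is log terminal, then $\widetilde Y$ is a $K3$ surface.
\item If $X=X_{f,q}$, then $D$ has degree two on the rational fibres of $x$, and $\widetilde Y$ is rational.
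\item If $X$ is an elliptic cone, then $\widetilde Y$ is ruled over the same elliptic curve, and its $1$-forms are invariant.
\end{itemize}
In each case $H^2(T_Y)^\iota=0$.

Finally, at a point $p\in D$ we have $Y=\{\Phi(z_1,z_2,w^2)=0\}$. Adding functions of $z_1,z_2$ to $\Phi$ induces every deformation of $(D,p)$. So the smooth space of local equivariant deformations maps smoothly to $\Def(D,p)$.
\end{proof}

\section{The hyperelliptic divisor}

\subsection{From covers to pairs}\label{construction}
Given a cover and a homomorphism $\phi:F\to\OO$, possibly over a local base, let $u$ have degree two and set
\[
\mathcal A=(\Sym E)[u]\big/\big(Q-\phi(Q)u: Q\in F\big),\qquad A=\bigoplus_nH^0(\PP^1,\mathcal A_n).
\]
On each fibre, $u$ and the two relations form a regular sequence. So $\mathcal A$ is flat, $u$ is a non-zero divisor, and $\mathcal A/u\mathcal A$ is the algebra \eqref{CE}. No graded piece of \eqref{CE} has $H^1$. Hence $A$ is flat over the base, it commutes with base change, and $A/uA$ is the canonical ring of the curve.

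A canonical ring is Gorenstein with $a$-invariant $1$, so the fibres of $A$ are Gorenstein with $a$-invariant $-1$. Thus $\X=\Proj A$ is a flat family with $\omega_\X=\OO(-1)$, and all the sheaves $\OO(n)$ are flat with Cohen--Macaulay fibres. The sheaf $\OO(2)$ is invertible. So $\X$ is a $\Q$-Gorenstein family, and it contains the family of curves as the Cartier divisor $\D=\{u=0\}$.

We identify the resulting pair in two cases.

\emph{Hyperelliptic covers.} Take the cover of Section~\ref{covers}, and let $q$ be given by \eqref{quartic}. Substituting $s_i=x_i^2$ defines a homomorphism $A\to\bigoplus S_{5n}$. It is an isomorphism modulo $u$, hence an isomorphism. So the pair is $(X_{f,q},C_f)$.

\emph{Conic bundles.} Let $\pi:\Sigma_5\to\PP^1$ be a conic bundle and let $D\in|-2K|$ be smooth with equation $u$. Pushing forward $0\to\OO(K)\to\OO(-K)\to\omega_D\to0$ gives $\pi_*\OO(-K)=E$. Each $Q\in F$ vanishes on $D$, so it equals $\phi(Q)u$ for some $\phi:F\to\OO$. The map $\mathcal A\to\bigoplus\pi_*\OO(-nK)$ is again an isomorphism modulo $u$. So the construction recovers $(\Sigma_5,D)$.

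\begin{proposition}\label{embed}
Suppose $t_0\in\T_0$ and $q$ has no root of multiplicity at least $3$. Then the construction embeds the germ $(\T_0,t_0)$ as a closed subgerm of $\mfp$ at $(X_{f,q},C_f)$.
\end{proposition}

\begin{proof}
The central pair is stable by Lemma~\ref{surface}, and hence so are the nearby pairs. The non-hyperelliptic ones lie in $\mfp$ by Proposition~\ref{classify}. They are dense in the reduced germ $\T_0$, so $\T_0$ maps to $\mfp$.

It remains to prove injectivity on tangent vectors. A vector in the kernel does not deform $C$. The deformations of the pencil on $C$ form the space $H^0(4g^1_2)/H^0(T_{\PP^1})$, of dimension $2$. They are therefore given by $s_0=x_0^2+\varepsilon\lambda x_0x_1$ and $s_1=x_1^2+\varepsilon\mu x_0x_1$. The associated surface is $X_{f,q+\varepsilon\dot q}$. With $\phi_1=1$,
\[
\dot q=\dot\phi_0x_0^4+(2\phi_0\lambda+\mu)x_0^3x_1+(\lambda+2\phi_2\mu)x_0x_1^3+\dot\phi_2x_1^4 .
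\]
By Lemma~\ref{rigid}, $\dot q$ is a multiple of $q$. It has no $x_0^2x_1^2$ term, so $\dot q=0$. Since $\phi_0\phi_2=0$, we get $\lambda=\mu=\dot\phi_0=\dot\phi_2=0$.
\end{proof}

\subsection{From pairs to covers}
We now show that every smoothing arises in this way. Let $(\X,\D)\to T=\Spec\C[[t]]$ be a family of stable pairs with special fibre $(X,C)=(X_{f,q},C_f)$ and smooth generic fibre $\X^*$. After base change, the five conic bundles of $\X^*$ are defined. Their classes $M_1,\dots,M_5$ add up to $-2K$.

Let $\X^\circ$ be the smooth locus of $\X\to T$. It contains $\D$ and has finite complement. Each $M=M_i$ extends uniquely to a line bundle on $\X^\circ$. The module $H^0(\X^\circ,M)$ is free of rank two, and it restricts to a pencil on $X$ whose members have degree $4$ against $C$.

Since $C\sim\OO(10)$, a curve on which $x$ is non-constant has degree at least $10$ against $C$. A fibre of $x$ has degree $2$. So the members of the pencil are supported on fibres, and there are two possibilities:
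\begin{enumerate}
\item[(a)] the pencil is a base point free pencil of quadratic forms in $x_0,x_1$;
\item[(b)] its moving part is $\langle x_0,x_1\rangle$, and its fixed part $B$ cuts a divisor $d$ of degree two on $C$.
\end{enumerate}
In case (b), every component of $B$ meets $C$, so $B$ lies over $x(d)$.

\begin{lemma}\label{bracket}
In case \textup{(b)}, $q$ has at most one root outside $x(d)$, counted with multiplicity.
\end{lemma}

\begin{proof}
The pencil defines a morphism $\pi:\X^\circ\setminus B\to\PP^1_T$, which restricts to $x$ on the special fibre and is smooth in codimension one. Contraction with $d\pi$ identifies sections of $\omega_\X^{-1}\otimes\pi^*\omega_{\PP^1}$ with vector fields tangent to the fibres of $\pi$. On $\X^*$, the direct image of this line bundle is $E\otimes\omega_{\PP^1}$, of rank $3$ and degree $-3$.

Let $\g$ be the sheaf on $\PP^1_T$ of those sections of this direct image which have no pole along $X$. It is coherent. To see this, work over the local ring of $\PP^1_T$ at the generic point of its special fibre. Take a regular proper model of the generic conic on which $X$ appears as a component of the special fibre. The divisor of a section has fixed degree on each component, and the special fibre is connected. So regularity along $X$ bounds the order of the poles along all the other components.

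The sheaf $\g$ is reflexive on a regular surface, hence locally free, and it is closed under the Lie bracket. Thus $\g_0=\g/t\g$ is a bundle of Lie algebras of rank $3$ and degree $-3$ on $\PP^1$. It embeds in the vector fields on $X$ tangent to the fibres of $x$. The determinant $\delta$ of the bracket $\wedge^2\g_0\to\g_0$ is a section of $\OO(3)$.

The generic fibre of $x$ is the affine line with coordinate $y$. So $\g_0$ is generically a three-dimensional subalgebra of $\C(x)[y]\partial_y$. The bracket of two fields of distinct degrees $m,m'$ in $y$ has degree $m+m'-1$. Hence the degrees occurring in $\g_0$ are $0,1,2$.

Now let $c\notin x(d)$, and work in the chart $y^2=f+uq$ over a neighbourhood of $c$. The generator of $\omega_X^{-1}$ corresponds to the field $\theta=q\,\partial_y+2y\,\partial_u$. A local section of $\g_0$ has the form $h\theta$, where $h$ is regular and has degree at most two in $y$. The functions $u^k$ and $yu^k$ are a basis of the coordinate ring over $\OO_{\PP^1,c}$, and their degrees in $y$ are $2k$ and $2k+1$. So $\g_0$ is contained in the module $\mathfrak h$ spanned by $\theta,y\theta,u\theta$. We compute
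\[
[\theta,y\theta]=q\theta,\qquad[\theta,u\theta]=2y\theta,\qquad[y\theta,u\theta]=(2f+qu)\theta .
\]
The bracket of $\mathfrak h$ thus has determinant $2q^2$. Near $c$, the section $\delta$ is $2q^2$ times the determinant of the inclusion $\g_0\subset\mathfrak h$. So $\delta\neq0$, and $q^2$ divides $\delta$ away from $x(d)$. Since $\deg\delta=3$, the lemma follows.
\end{proof}

\begin{proposition}\label{lift}
At least one $M_i$ is of type \textup{(a)}. For the corresponding $g^1_4$ on $C$, the family $(\X,\D)$ is induced by a morphism $T\to\T_0$.
\end{proposition}

\begin{proof}
Suppose all five classes are of type (b), with divisors $d_1,\dots,d_5$. Recall that $q$ has no root of multiplicity at least $3$. Lemma~\ref{bracket} then forces $q$ to have a double root $p$, and it forces $x_*d_i=p+p_i$ with $p_i\ne p$ for every $i$. So $p$ has multiplicity five in $x_*\sum d_i$. But
\[
\textstyle\sum d_i\sim2K_C-5g^1_2=K_C .
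\]
Every effective canonical divisor is a pullback from $\PP^1$, so its image under $x_*$ has even multiplicities. This is a contradiction.

Let $M$ be of type (a). Choose a basis $\sigma_0,\sigma_1$ of $H^0(\X^\circ,M)$ restricting to $x_0^2,x_1^2$. It defines a family of covers $\D\to\PP^1_T$. Restriction to $\D$ gives a map
\[
H^0(\X^\circ,-K+M)\to H^0(E(1))
\]
of free modules, which is an isomorphism on the generic fibre. It is injective modulo $t$, because $S_7$ injects into $H^0(C,7g^1_2)$. So it is an isomorphism.

As $E(1)$ is globally generated, $Q_2$ is a quadratic expression in its sections. Thus $Q_2$ gives a section of $-2K+2M$ on $\X^\circ$ which vanishes on $\D$. This section equals $u\phi$, where
\[
\phi\in H^0(\X^\circ,2M)=\Sym^2\langle\sigma_0,\sigma_1\rangle .
\]
On the special fibre the relation reads $y^2-f=u\,\phi(x_0^2,x_1^2)$. Hence $\phi$ reduces to $q$.

We obtain a morphism $T\to\T$. Its generic curve is not hyperelliptic, so it lands in $\T_0$. By Section~\ref{construction}, the induced family has the same generic fibre as $(\X,\D)$, and its special fibre is stable. The two families agree because the moduli stack is separated.
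\end{proof}

\subsection{The local structure of $\mfp$}

\begin{theorem}\label{local}
A stable pair $(X_{f,q},C_f)$ lies in $\mfp$ if and only if $q$ has a double root. In that case the germ of $\mfp$ at this pair is the germ \eqref{minors}.
\end{theorem}

\begin{proof}
If the pair lies in $\mfp$, Propositions~\ref{lift} and~\ref{equations} show that $q$ has the form \eqref{quartic} with $\phi_0\phi_2=0$. So $q$ has a double root.

Conversely, let $\ell^2$ divide $q$, with $\ell$ linear. The pencil $\langle\ell^2,q/\ell^2\rangle$ has no base point. In suitable coordinates it is $\langle x_0^2,x_1^2\rangle$, and $q$ has the form \eqref{quartic} with $\phi_0\phi_2=0$. No other pencil has this property, so the point $t_0$ is determined by $q$. By Proposition~\ref{embed}, the pair lies in $\mfp$ and $(\T_0,t_0)$ is a closed subgerm of $\mfp$.

By Proposition~\ref{lift}, every arc through the pair with smooth generic fibre lies in this subgerm. Lemma~\ref{rigid} ensures that the two identifications of the special fibre agree. Such arcs are dense in every branch of the reduced germ $\mfp$, so the two germs coincide.
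\end{proof}

\section{Proof of main result: resolving $\varphi$}

\subsection{The singular locus}
Proposition~\ref{ade} gives $\mfp^\sm\subset\mfp^\nor$. Theorem~\ref{gol}, Proposition~\ref{classify} and Theorem~\ref{local} give part (1) of Theorem~\ref{main}, except for properness, which is proved in Section~\ref{proper}.

By Proposition~\ref{move}(1), local statements about $\mfp^\nor$ can be checked at pairs with $D$ smooth. So $\mfp^\nor$ is smooth off $\ZZ_4$, and along $\ZZ_4$ it is described by Proposition~\ref{equations}. Hence $\ZZ_4$ is a divisor, it is the singular locus, and $\mfp'$ is smooth. The divisor is irreducible because the quartics with a double root form an irreducible family.

At a general point of $\ZZ_4$ we may take $\rho_1$ and $a_0$ to be units. One minor of \eqref{minors} then eliminates $\rho_0$, and what remains is
\[
\rho_1\xi_1^2=a_0\xi_0^4 .
\]
This is a tacnode, so $\mfp$ is not normal.

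By Lemma~\ref{rigid}, the automorphism group of this general pair is generated by the hyperelliptic involution. That involution preserves the ideals $(\xi_0)$ and $(\xi_1)$, and its fixed locus in $H$ is $\xi_0=\xi_1=0$. So it acts on $\xi_0$ and $\xi_1$ by $-1$ to first order. It changes the sign of $\xi_1/\xi_0^2$ along $\ZZ_4$, and so exchanges the two branches.

The normalization of the coarse space is therefore one branch. The common tangent space of the branches contains a non-zero anti-invariant vector, and all invariant functions have zero derivative along it. So the normalization map is not an immersion, and the coarse space is not normal. This proves part (2).

\begin{remark}\label{AErem}
The map from the coarse space of $\mfp$ to $\overline F$ is finite and birational. If $\overline F$ were normal, it would be an isomorphism. So the compactification of \cite{AE22} for the lattice $\langle2\rangle\oplus A_1^{\oplus4}$ is not normal.
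\end{remark}

\subsection{Limits of smooth curves}
For a reduced plane curve singularity $p$ with $r_p$ branches, let $\gamma(p)=\delta_p-r_p+1$. This is the genus of the Milnor fibre. It is also the arithmetic genus of the part of a semistable reduction lying over $p$ \cite{Has00}. Hence:
\begin{itemize}
\item[$(*)$] If a smoothing of a reduced planar curve of arithmetic genus six has smooth stable limit, then the curve has a component of geometric genus six or a point with $\gamma(p)\ge6$.
\end{itemize}

\begin{lemma}\label{limits}
Let $(X,D)\in\mfp$. If $D$ has a component of geometric genus six, then $D$ is smooth. If $\gamma(p)\ge6$ for some $p\in D$, then $p$ is the only singular point of $D$, it has type $A_{12}$ or $A_{13}$, and all components of $D$ are rational. In both cases $X$ is normal.
\end{lemma}

\begin{proof}
The arithmetic genus $6$ is the sum of three terms: the geometric genera of the components, the numbers $\gamma(p)$, and the first Betti number of the incidence graph of components and singular points. So in both cases this graph is a tree, and all other contributions vanish.

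A planar singularity with $\gamma=0$ is a node. If there were a node, some smooth rational component would meet the rest of $D$ in a single node. This contradicts the ampleness of $\omega_D$.

The ADE points with $\gamma=6$ are $A_{12}$, $A_{13}$, $D_{13}$ and $D_{14}$. In the last two cases, the transverse smooth branch lies on a smooth rational component which meets the rest of $D$ with multiplicity two. Then $\omega_D$ has degree zero on that component, which is again impossible. Normality follows from Proposition~\ref{ade}.
\end{proof}

\subsection{The weighted blow-ups}
In the notation of Proposition~\ref{move}(2), the germ of $\mfp$ is the preimage of the closure of the smoothing locus in $G$. The two blow-ups are pulled back from that closure. It follows that $\mfp'$ is smooth over $\prod\Def(D,p)$. In particular the locus $\Delta\subset\mfp'$ of singular curves is a divisor.

Let $\mathcal W_m\subset\mfp'$ be the locus of curves with an $A_m$ point. By Lemma~\ref{limits} and semicontinuity, $\mathcal W_{13}$ and $\mathcal W_{12}\cup\mathcal W_{13}$ are closed. At a point of $\mathcal W_m$, for $m=12,13$, the universal curve is locally
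\[
y^2=z^{m+1}+\alpha_2z^{m-1}+\dots+\alpha_{m+1}.
\]
The $\alpha_i$ are part of a coordinate system, and $\Delta$ is the discriminant of the right side.

The filtration in which $\alpha_i$ has weight $i$ depends only on $\Delta$. Indeed, ordering the roots gives a Galois cover by a smooth germ, branched to order two along $\Delta$ and nowhere else. By Abhyankar's lemma and purity of the branch locus, such a cover is unique. The filtration is the order of vanishing on this cover along the locus where all the roots coincide. So the weighted blow-ups are globally defined.

The blow-up of $\mathcal W_{13}$ is the quotient by $\mathbb G_m$ of the smooth chart
\[
\alpha_i=\tau^i\beta_i,\qquad(\beta_i)\neq0 .
\]
The strict transform of $\Delta$ is the discriminant of $z^{14}+\sum\beta_iz^{14-i}$. The strict transform of $\mathcal W_{12}$ is the locus where this polynomial has a root of multiplicity $13$. Near that locus we split off the simple root and obtain the same local picture with $m=12$. The second blow-up is therefore defined as well, with charts $\alpha_i=\tau^{2i}\beta_i$. The result is a smooth Deligne--Mumford stack, proper over $\mfp'$. Its open substack $\widetilde\mfp$ is smooth and separated.

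Consider the generic points of the two exceptional divisors. Make the substitution $(z,y)\mapsto(\tau z,\tau^7y)$ at the first and $(z,y)\mapsto(\tau^2z,\tau^{13}y)$ at the second. We get a model of the curve whose special fibre contains, with multiplicity one, the hyperelliptic genus six curve
\begin{equation}\label{tail}
y^2=z^{m+1}+\textstyle\sum\beta_iz^{m+1-i}.
\end{equation}
This component survives in the minimal regular model, where by adjunction it is the whole special fibre. So the curve has good reduction at both points.

A family of smooth curves of genus at least two over a regular scheme extends uniquely across a closed subset of codimension at least two \cite{MB85}. We therefore obtain a morphism $\tilde\jmath:\widetilde\mfp\to\M_6$. It is birational, because a general curve lies on a unique quintic del Pezzo surface. The exceptional loci of all four blow-ups map to $\mathcal H_6$. Thus $\widetilde\mfp$ equals $\mfp_0^\sm$ over $\M_6\setminus\mathcal H_6$.

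The double cover construction gives a dominant morphism $\widetilde\mfp\to\overline F$. Since $\widetilde\mfp$ is normal, this lifts to the normalization of $\overline F$. Theorem~\ref{k3}(2) then gives $\tilde\varphi$.

\subsection{Properness}\label{proper}
It suffices to lift, after base change, every arc in $\M_6$ whose generic point lies in a dense open substack over which $\tilde\jmath$ is an isomorphism. Such an arc has a limit $(X,D)$ in the proper stack $\mfp$. By $(*)$ and Lemma~\ref{limits}, $X$ is normal, and $D$ is smooth or has a single $A_{12}$ or $A_{13}$ point. So the arc lifts to $\mfp'$, and then to both weighted blow-ups. We must show that it avoids the strict transform of $\Delta$. This is clear if $D$ is smooth.

Suppose $D$ has an $A_{13}$ point. The first substitution above gives a model whose special fibre is the curve \eqref{tail}, with $m=13$, joined by nodes to two rational curves. The roots of the polynomial add up to zero and are not all zero, so they are not all equal. By $(*)$, either the polynomial is square-free or it has a root of multiplicity $13$. In the first case we are done.

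In the second case, and also when $D$ has an $A_{12}$ point, the arc meets the centre of the second blow-up. The second substitution gives a model whose special fibre consists of rational curves and the curve \eqref{tail} with $m=12$. Now every root has multiplicity at most $12$, so every singular point has $\gamma\le5$. By $(*)$ the polynomial is square-free.

Hence the limit lies in $\widetilde\mfp$, and $\tilde\jmath$ is proper. This proves part (3). Restricting to $\M_6\setminus\mathcal H_6$ gives the properness in part (1), and completes the proof of Theorem~\ref{main}. \qed

\end{document}
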